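\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{maintheoremb}{Theorem B}
\newtheorem*{maintheoremc}{Theorem C}
\newcommand{\Sn}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\operatorname{SO}}

\title{Short Proofs for Common-Source Assemblies\\ of Spherical Minimal Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Y.~Zhang on minimal immersions assembled from maps with a common source.
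The matching coefficients arise as the critical point of an unconstrained concave function.
Axial symmetry reduces the key lemma for rigidity over $\Sn^2$ to the linear independence of functions with different orders of vanishing.
This replaces an analysis of Clebsch--Gordan components by Gegenbauer integrals.
For the Clifford family, one computation along half-angle rotations gives the metric, the Laplacian and minimality.
\end{abstract}

\section{Introduction}

Zhang \cite{Zhang} recently proved three theorems on minimal immersions built from several sphere-valued maps of one manifold.
We reprove all three at full strength, using no result of that paper.

\paragraph{The matching equations.}
Consider smooth maps $f_i:M^m\to\Sn(E_i)$, $1\leq i\leq q$, into unit spheres of Euclidean spaces, with jointly injective differentials.
Given $t_i>0$, write
$$
A_i=f_i^*g_{\Sn(E_i)},\qquad F_{\mathbf t}=(\sqrt{t_i}\,f_i)_i,\qquad h_{\mathbf t}=\sum_it_iA_i .
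$$
When $\sum_it_i=1$, the map $F_{\mathbf t}$ is an immersion into the unit sphere with induced metric $h_{\mathbf t}$.
For exponents $k_i>0$, put $D=m+\sum_ik_i$ and $W(z)=\prod_i|z_i|^{k_i}$.
The matching equations are
\begin{equation}\label{eq:mat}
\Delta_{h_{\mathbf t}}f_i=-\Bigl(D-\frac{k_i}{t_i}\Bigr)f_i,\qquad 1\leq i\leq q.
\end{equation}

\begin{maintheorem}[Homogeneous matching]
Let $G$ be a compact Lie group, $H$ a closed subgroup, and $M=G/H$ connected of dimension $m>0$.
Suppose that each $f_i$ is equivariant for an orthogonal representation on $E_i$ whose $H$-fixed vectors form the line $\R f_i(eH)$.
For each positive $\mathbf k$, exactly one positive $\mathbf t$ with $\sum_it_i=1$ solves \eqref{eq:mat}, and it is a real analytic function of $\mathbf k$.
The immersion $F_{\mathbf t}$ is stationary for the weighted area $\int W\,d\mu$.
If the $k_i$ are integers and $u_i:L_i^{k_i}\to\Sn(V_i)$ are minimal isometric immersions, then
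$\mathcal F=(\sqrt{t_i}\,f_i\otimes u_i)_i$ is a spherical minimal immersion of $M\times\prod_iL_i$, isometric for $h_{\mathbf t}\oplus\bigoplus_it_ig_{L_i}$.
\end{maintheorem}

The mechanism, as in \cite{Zhang}, is the concavity of $\log\det$.
Related variational descriptions appear for minimal orbits in \cite{HsiangLawson} and for flat tori in \cite{LWX}.
Our simplification is to observe that the equations themselves force $\sum_it_i=1$.
We can then discard the simplex, the Lagrange multiplier and the explicit Hessian of \cite[Theorem~2.1]{Zhang}.

\paragraph{Rigidity over the two-sphere.}
Let $\phi_d$ be the unit-length map of $\Sn^2$ given by a complete orthogonal system of degree-$d$ harmonics of equal norm.
For positive integers $d_i,k_i$, apply Theorem A with $f_i=\phi_{d_i}$ and $u_i=\operatorname{id}_{\Sn^{k_i}}$.
The map $\mathcal F$ descends to a full minimal embedding of
$$
\mathcal E_{\mathbf d,\mathbf k}=\Bigl(\Sn^2\times\prod_i\Sn^{k_i}\Bigr)\Big/\langle\iota\rangle,
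\qquad \iota(x,(u_i))=(-x,((-1)^{d_i}u_i)),
$$
and we give this manifold the induced metric. We call $(\mathbf d,\mathbf k)$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
q=2,\quad k_1=k_2=1,\quad d_1=d_2=d,\quad p(p+1)=2d(d+1)\ \text{ for an even }p\geq2.
\end{equation}

\begin{maintheoremb}[Rigidity and its exceptions]
If $(\mathbf d,\mathbf k)$ is not exceptional, each minimal isometric immersion of $\mathcal E_{\mathbf d,\mathbf k}$ into a unit sphere equals $J\circ\mathcal F$ with $J$ a linear isometric inclusion.
If it is exceptional, there is an explicit one-parameter family of full minimal isometric embeddings, none of which has this form.
\end{maintheoremb}

This is where we gain the most.
The proof in \cite{Zhang} rests on a separation lemma for spherical harmonics.
Its appendix proves the lemma by computing on which Clebsch--Gordan summands the product and the Poisson bracket are nonzero, through a recursion for Gegenbauer integrals.
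We instead reduce to an axially symmetric relation and read off orders of vanishing at a pole.
The symmetric case of equal degrees is classical \cite{Calabi,dCW70}.
The idea of treating quadratic relations as a representation, and of using vectors fixed by the isotropy group, goes back to do Carmo and Wallach \cite{dCW70,dCW71}.
The exceptional family and the outline of the reduction to the lemma, including the energy identity, are Zhang's.

\paragraph{A fibration seen by the spectrum.}
Let $P_0,\ldots,P_3$ be a symmetric Clifford system on $\R^{24}$, so that the multiplicities are $(3,8)$.
Let $B^{19}=M_+$ be its focal manifold \cite{FKM}.
Set $N=B\times\Sn^3$, $P_u=\sum_\alpha u_\alpha P_\alpha$ and $\pi(x,u)=u$, with components $\pi_\alpha$.

\begin{maintheoremc}[The Clifford family]
For each integer $k\geq2$, suitable positive multiples of $x$, $P_ux$ and the complete degree-$k$ harmonic map of $u\in\Sn^3$ form a full minimal embedding $\mathcal G_k:N\to\Sn^{47+(k+1)^2}$.
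Its metric $h_k$ has first eigenvalue $\frac{66}{k(k+2)}$, with eigenspace $\operatorname{span}\{\pi_0,\ldots,\pi_3\}$.
The common level sets of the first eigenfunctions are the fibers of $\pi$, and every isometry permutes these fibers.
The subgroup $\operatorname{Isom}(h_k)\subset\operatorname{Diff}(N)$ does not depend on $k$.
\end{maintheoremc}

We differentiate $\mathcal G_k$ twice along explicit curves given by the standard spin action.
This replaces the divergence computation, the involution and the matching result for minimal fibrations in \cite[\S~4.1]{Zhang}.
The eigenvalue estimate then follows \cite{Zhang}; compare \cite{BBB}.

Theorems A, B and C are proved in \S~\ref{sec:mat}, \S~\ref{sec:har} and \S~\ref{sec:cli}, respectively.

\section{An unconstrained matching principle}\label{sec:mat}

Our sign convention is $\Delta=\operatorname{div}\nabla$.
We use Takahashi's theorem \cite{Takahashi}: an isometric immersion $F$ of an $n$-manifold into a unit sphere is minimal exactly when $\Delta F=-nF$.

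\begin{proof}[Proof of Theorem A]
\emph{Step 1: a finite system.}
Allow $\mathbf t$ to range over the whole orthant $(0,\infty)^q$.
The metric $h_{\mathbf t}$ is $G$-invariant, so $\Delta f_i$ is equivariant and its value at $o=eH$ is $H$-fixed.
Hence $\Delta f_i$ is a constant multiple of $f_i$.
Since $|f_i|=1$, the constant is $-|df_i|^2=-\tr(h_{\mathbf t}^{-1}A_i)$.
From now on we view $A_i$ and $h_{\mathbf t}$ as matrices at $o$, in a basis for which $\sum_iA_i=I$.
Then \eqref{eq:mat} is equivalent to
\begin{equation}\label{eq:bal}
Dt_i=k_i+\theta_i,\qquad\text{where }\theta_i=t_i\tr(h_{\mathbf t}^{-1}A_i).
\end{equation}
As $\sum_i\theta_i=m$, every solution satisfies $\sum_it_i=1$.

\emph{Step 2: its solution.}
The system \eqref{eq:bal} says that $\mathbf t$ is a critical point of
$$
\Phi(\mathbf t)=\log\det h_{\mathbf t}+\sum_i(k_i\log t_i-Dt_i).
$$
Because $\log\det h_{\mathbf t}\leq\tr h_{\mathbf t}\leq m\sum_it_i$, we have $\Phi\leq\sum_i(k_i\log t_i-(D-m)t_i)$.
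Thus $\Phi\to-\infty$ if any $t_i$ tends to $0$ or $\infty$, and $\Phi$ attains a maximum.
The function $\log\det$ is concave on positive definite matrices, and the remaining sum has negative definite Hessian.
So the maximum is the only critical point, and it is nondegenerate.
By the analytic implicit function theorem, it is real analytic in $\mathbf k$.

\emph{Step 3: minimality.}
Along $F=F_{\mathbf t}$ the weight $W$ is constant, and the Euclidean gradient of $\log W$ has blocks $\frac{k_i}{t_i}F_i$.
Hence \eqref{eq:mat} reads $\nabla\log W-\Delta F=DF$.
For a variation field $V\perp F$, the first variation of weighted area is therefore
$$
W\int_M\langle\nabla\log W-\Delta F,V\rangle\,d\mu=0.
$$
Finally, $f_i\perp df_i$ and $u_i\perp du_i$ show that $\mathcal F$ induces the stated product metric, on a manifold of dimension $D$.
The $i$-th block has eigenvalue $(D-\frac{k_i}{t_i})+\frac{k_i}{t_i}=D$, so Takahashi's theorem applies.
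\end{proof}

\section{Rigidity and nonrigidity by axial symmetry}\label{sec:har}

\subsection{Harmonic blocks and the separation lemma}

Let $\Ha_d$ be the space of real spherical harmonics of degree $d$ on the unit sphere $(\Sn^2,g_0)$, and let $\mathsf P_d$ be the Legendre polynomial.
We need the following textbook facts; see \cite[Ch.~II, \S~10]{BtD} and \cite[Ch.~9]{AAR}.
\begin{enumerate}
\item[(a)] Every irreducible real representation of $\SO(3)$ is isomorphic to some $\Ha_d$.
\item[(b)] In polar coordinates $(r,\varphi)$, a basis of $\Ha_d\otimes\mathbb C$ is $y_{d,|n|}(r)e^{\mathrm in\varphi}$, $|n|\leq d$, where
$y_{d,n}(r)=\sin^nr\,\mathsf P_d^{(n)}(\cos r)$ and $\mathsf P_d^{(n)}(1)\neq0$.
In particular, the $\SO(2)$-fixed vectors of $\Ha_d$ form a line.
\item[(c)] $\langle\phi_d(x),\phi_d(x')\rangle=\mathsf P_d(x\cdot x')$. For $d\geq1$ we have $|\mathsf P_d|<1$ on $(-1,1)$ and $\mathsf P_d(\pm1)=(\pm1)^d$.
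\end{enumerate}

Put $\lambda_i=d_i(d_i+1)$.
The metric $\phi_{d_i}^*g_{\Sn}$ is rotation invariant with trace $\lambda_i$, so it equals $\frac{\lambda_i}2g_0$.
By (b), Theorem A applies.
It gives a minimal immersion $\mathcal F=(\sqrt{t_i}\,\phi_{d_i}(x)\otimes u_i)_i$ of $\Sn^2\times\prod_i\Sn^{k_i}$ with metric $cg_0\oplus\bigoplus_it_ig_{\Sn^{k_i}}$ for some $c>0$.
Here \eqref{eq:bal} becomes
\begin{equation}\label{eq:theta}
Dt_i=k_i+\theta_i,\qquad\theta_i=\frac{t_i\lambda_i}c>0,\qquad\sum_i\theta_i=2.
\end{equation}
Two points have the same image exactly when $\mathsf P_{d_i}(x\cdot x')\,u_i\cdot u_i'=1$ for all $i$.
By (c), this means that they lie in one $\iota$-orbit.
So $\mathcal F$ embeds $\mathcal E_{\mathbf d,\mathbf k}$.
It is full, since its coordinates are nonzero and $L^2$-orthogonal.

The next statement is \cite[Lemma~3.3]{Zhang}, written for kernels instead of operators.

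\begin{lemma}[Separation]\label{lem:jet}
Let $K(x,x')\in\Ha_d\otimes\Ha_{d'}$.
If $K$ and its differential in $x'$ vanish on the diagonal $x'=x$, then $K=0$.
\end{lemma}

\begin{proof}
The kernels satisfying the hypothesis form a representation of $\SO(3)$, acting on both variables at once.
If it is nonzero, then by (a) and (b) it contains a nonzero $\SO(2)$-fixed vector.
It therefore suffices to treat an $\SO(2)$-invariant kernel, which by (b) has the form
$$
K=\sum_{n=0}^{\min(d,d')}y_{d,n}(r)\,y_{d',n}(r')\bigl(a_n\cos n(\varphi'-\varphi)+b_n\sin n(\varphi'-\varphi)\bigr),\qquad b_0=0.
$$
Set $w_n=y_{d,n}\,y_{d',n}$. Restricting $K$ and $\partial_{\varphi'}K$ to the diagonal gives
$$
\sum_na_nw_n(r)=0,\qquad\sum_nnb_nw_n(r)=0.
$$
But $w_n$ vanishes to order exactly $2n$ at $r=0$, so the $w_n$ are linearly independent.
Hence all $a_n$ and $b_n$ are zero.
\end{proof}

\subsection{Rigidity and the exceptional family}

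\begin{proof}[Proof of Theorem B]
Suppose first that $(\mathbf d,\mathbf k)$ is not exceptional.
Let $Y$ be a spherical minimal isometric immersion of $\mathcal E_{\mathbf d,\mathbf k}$, lifted to the product of spheres.

\emph{Step 1: $Y$ is linear in $u=(u_1,\ldots,u_q)$.}
Expand $Y$ in products of harmonics of degree $p$ on $\Sn^2$ and degree $\ell_i$ on $\Sn^{k_i}$.
By $\Delta Y=-DY$ and \eqref{eq:theta}, every term that occurs satisfies
\begin{equation}\label{eq:spec}
\frac{p(p+1)}{cD}+\sum_i\frac{\ell_i(\ell_i+k_i-1)}{k_i+\theta_i}=1.
\end{equation}
Since $2(k_i+1)>k_i+\theta_i$, each $\ell_i$ is $0$ or $1$.
Write $Y=\sum_SY_S$, where $Y_S$ collects the terms with $\{i:\ell_i=1\}=S$, and take $L^2$-norms for probability measure.
As $Y$ is isometric, its energy density along the unit sphere $\Sn^{k_i}$ is $k_it_i$.
Integration gives $t_i=\sum_{S\ni i}\|Y_S\|^2$.
Summing over $i$ and subtracting $1=\sum_S\|Y_S\|^2$, we get
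\begin{equation}\label{eq:energy}
\|Y_\varnothing\|^2=\sum_{|S|\geq2}(|S|-1)\|Y_S\|^2.
\end{equation}

Suppose $Y_S\neq0$ for some $S$ containing two indices $i\neq j$.
Then \eqref{eq:spec} gives $\frac{k_i}{k_i+\theta_i}+\frac{k_j}{k_j+\theta_j}\leq1$, that is, $k_ik_j\leq\theta_i\theta_j$.
But $\theta_i+\theta_j\leq2$, so $k_i=k_j=\theta_i=\theta_j=1$.
Now \eqref{eq:theta} yields $q=2$, $D=4$, $t_1=t_2=\frac12$ and $\lambda_1=\lambda_2=2c$, so $d_1=d_2=d$.
By \eqref{eq:energy}, $Y_\varnothing\neq0$.
Its degree satisfies $p(p+1)=4c=2d(d+1)$, and $p$ is even by $\iota$-invariance.
This is the excluded case \eqref{eq:exc}.

Both sides of \eqref{eq:energy} therefore vanish, and $Y=\sum_iY_{\{i\}}$.
For $S=\{i\}$, equations \eqref{eq:theta} and \eqref{eq:spec} give $p=d_i$.
Thus $Y=X(x)u$ for a matrix function $X$ whose $i$-th block of columns has entries in $\Ha_{d_i}$.

\emph{Step 2: the metric determines $X^{\mathsf T}X$ and $X^{\mathsf T}dX$.}
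A vector $v=(v_i)$ is tangent to $\prod_i\Sn^{k_i}$ at $u$ when $v_i\perp u_i$ for all $i$.
For such $v$, isometry gives
$$
|Xv|^2=\sum_it_i|v_i|^2,\qquad\langle Xv,(dX)u\rangle=0.
$$
Every $v$ is tangent at some $u$, because $k_i\geq1$.
Hence $X^{\mathsf T}X$ is the constant diagonal matrix $\bigoplus_it_iI$, and so $X^{\mathsf T}dX$ has zero diagonal.
Given distinct standard basis vectors $e_\alpha,e_\beta$, choose $u\perp e_\alpha$ with one block equal to $e_\beta$.
Apply the second identity with $v=e_\alpha$, repeat it with that block replaced by $-e_\beta$, and subtract.
This gives $\langle Xe_\alpha,(dX)e_\beta\rangle=0$. Thus $X^{\mathsf T}dX=0$.

\emph{Step 3: comparison with $\mathcal F$.}
We can also write $\mathcal F=X_0(x)u$, and Step 2 holds for $X_0$.
Every entry of
$$
X(x)^{\mathsf T}X(x')-X_0(x)^{\mathsf T}X_0(x')
$$
therefore satisfies the hypothesis of Lemma \ref{lem:jet}, and so vanishes.
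Hence $\langle Y(z),Y(z')\rangle=\langle\mathcal F(z),\mathcal F(z')\rangle$ for all points $z,z'$.
Since $\mathcal F$ is full, $\mathcal F(z)\mapsto Y(z)$ extends to a linear isometric inclusion $J$.

\emph{Step 4: the exceptional case.}
Assume \eqref{eq:exc}.
Then $D=4$, $t_1=t_2=\frac12$ and $c=\frac{d(d+1)}2=\frac{p(p+1)}4$.
The map $\mathcal F'=\frac1{\sqrt2}(u_1\otimes u_2,\phi_p(x))$ has unit length and is $\iota$-invariant.
It induces $cg_0\oplus\frac12g_{\Sn^1}\oplus\frac12g_{\Sn^1}$, as $\mathcal F$ does, and $\Delta\mathcal F'=-4\mathcal F'$.
Consequently
$$
Y_s=(\cos s\,\mathcal F,\ \sin s\,\mathcal F'),\qquad0<s<\tfrac\pi2,
$$
is a minimal isometric immersion, and its first component makes it an embedding.
Its coordinates are nonzero and $L^2$-orthogonal, so it is full.
Its image thus spans a space of larger dimension than that of $\mathcal F$, which excludes $Y_s=J\circ\mathcal F$.
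Orthogonal maps of the target preserve $\|(Y_s)_\varnothing\|^2=\frac12\sin^2s$, so they relate no two members of the family.
\end{proof}

\section{Clifford families through half-angle rotations}\label{sec:cli}

We allow arbitrary multiplicities until the last step.
Let $P_0,\ldots,P_m$ be symmetric matrices on $\R^{2\ell}$ with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$, where $m\geq1$ and $m_2=\ell-m-1\geq1$.
By \cite[\S\S~2.8, 4.2]{FKM},
$$
B=\{x\in\Sn^{2\ell-1}:\langle P_\alpha x,x\rangle=0\text{ for all }\alpha\}
$$
is a closed connected minimal submanifold of dimension $d=m+2m_2$, with orthonormal normal frame $(P_\alpha x)_\alpha$.
Put $N=B\times\Sn^m$, $n=d+m$ and $\pi(x,u)=u$.
In this section $\phi_k$ is the complete degree-$k$ harmonic map of $\Sn^m$, and $\lambda=k(k+m-1)$.
As before, $\Delta\phi_k=-\lambda\phi_k$ and $\phi_k^*g_{\Sn}=\frac\lambda mg_{\Sn^m}$.

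\subsection{The embedding and its Laplacian}

For orthonormal $u,v\in\R^{m+1}$, the matrix $P_vP_u$ is skew with square $-I$.
Hence
$$
R_s=\cos\tfrac s2\,I+\sin\tfrac s2\,P_vP_u
$$
is orthogonal.
By the Clifford relations, conjugation by $R_s$ sends $P_u$ to $\cos s\,P_u+\sin s\,P_v$, sends $P_v$ to $\cos s\,P_v-\sin s\,P_u$, and fixes $P_w$ for $w\perp u,v$.
So $R_s$ preserves $B$, and
$$
\gamma_v(s)=(R_sx,\ \cos s\,u+\sin s\,v)
$$
is a curve in $N$ through $(x,u)$.
Along it, the map $U=\frac1{\sqrt2}(x,P_ux)$ takes the form
\begin{equation}\label{eq:curve}
U(\gamma_v(s))=\tfrac1{\sqrt2}(R_sx,R_sP_ux),\qquad\text{so that}\qquad(U\circ\gamma_v)''=-\tfrac14\,U\circ\gamma_v.
\end{equation}
The initial velocity $\hat v=(\frac12P_vP_ux,v)$ is linear in $v$, and we use this formula for all $v\perp u$.
Each tangent vector of $N$ is uniquely $X+\hat v$ with $X\in T_xB$.
Define quadratic forms $g_V(X+\hat v)=|X|^2$ and $g_H(X+\hat v)=|v|^2$.
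Neither depends on $k$, and $g_H=\pi^*g_{\Sn^m}$.

\begin{proposition}[The matched embedding]\label{prop:cli}
Assume $4\lambda>n$, and set $t=\frac{4d\lambda}{n(4\lambda-m)}\in(0,1)$ and $b=\frac\lambda n$.
Then $\mathcal G_k=(\sqrt t\,U,\sqrt{1-t}\,\phi_k\circ\pi)$ is a full minimal embedding with metric $h_k=tg_V+bg_H$.
Moreover, $\Delta_{h_k}(\psi\circ\pi)=b^{-1}(\Delta\psi)\circ\pi$ for smooth $\psi$ on $\Sn^m$.
\end{proposition}

\begin{proof}
The vectors $dU(X)=\frac1{\sqrt2}(X,P_uX)$ and $dU(\hat v)=\frac1{2\sqrt2}(P_vP_ux,P_vx)$ have lengths $|X|$ and $\frac12|v|$.
They are orthogonal because $P_uP_v+P_vP_u=0$.
Since $\frac t4+\frac{(1-t)\lambda}m=b$, the induced metric is $h_k$.

At $(x,u)$, take $d$ geodesics of $B\times\{u\}$ in orthogonal directions, and the $m$ curves $\gamma_v$ for an orthonormal basis of $u^\perp$.
Rescale them to have $h_k$-orthonormal initial velocities.
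Let $\mathcal L$ be the sum of the second derivatives at $(x,u)$ along these $n$ curves.
Minimality of $B$ and \eqref{eq:curve} give
$$
\mathcal LU=-\Bigl(\frac dt+\frac m{4b}\Bigr)U=-nU,\qquad\mathcal L(\psi\circ\pi)=b^{-1}(\Delta\psi)\circ\pi.
$$
In particular $\mathcal L\mathcal G_k=-n\mathcal G_k$.
Now $\mathcal L=\Delta_{h_k}+Z$, where the tangent vector $Z$ is the sum of the covariant accelerations of the curves.
Both $\mathcal L\mathcal G_k$ and $\Delta_{h_k}\mathcal G_k$ are normal to the image, so $Z=0$.
This proves minimality and the formula for pullbacks together.

The map is injective because $u_\alpha=\langle P_ux,P_\alpha x\rangle$, and hence is an embedding.
The substitutions $x\mapsto-x$ and $u\mapsto-u$ separate the three blocks in any linear relation.
Since $\phi_k$ is full, it remains to show that $B$ spans $\R^{2\ell}$.
The two eigenspaces of $P_0$ have dimension $\ell>m$ and are exchanged by $P_1,\ldots,P_m$.
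Given a unit vector $y$ in one of them, choose a unit vector $y'\perp P_1y,\ldots,P_my$ in the other.
Then $\frac1{\sqrt2}(y\pm y')\in B$, so $y$ lies in the span of $B$.
\end{proof}

\subsection{First eigenfunctions and isometries}

Let $\nu$ be the first positive eigenvalue of $B$.

\begin{proposition}[The first eigenspace]\label{prop:first}
Assume $\lambda>\max\{\frac n4,\frac m4+\frac{md}\nu\}$.
Then $h_k$ has first eigenvalue $\frac{nm}\lambda$, with eigenspace spanned by $\pi_0,\ldots,\pi_m$.
Its isometries permute the fibers of $\pi$, and they are exactly the diffeomorphisms preserving both $g_V$ and $g_H$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cli}, harmonics of degree $j$ on $\Sn^m$ pull back to eigenfunctions with eigenvalue $j(j+m-1)/b$.
Complete them to an orthogonal eigenbasis of $L^2(N)$.
The map $(X,v)\mapsto X+\hat v$ has determinant one, so the volume of $h_k$ is a constant multiple of the product measure.
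Each added eigenfunction therefore has mean zero on every fiber.
The Poincar\'e inequality on the fibers $(B,tg_B)$ shows that its eigenvalue is at least $\nu/t$.
Since $\frac bt=\frac{4\lambda-m}{4d}$, our assumption gives $\frac\nu t>\frac mb=\frac{nm}\lambda$.
This proves the first claim.

An isometry $\Theta$ preserves the first eigenspace, so $\pi\circ\Theta=A\pi$ for a linear map $A$.
As $A$ maps the unit sphere into itself, it is orthogonal.
Hence $\Theta$ permutes the fibers and preserves $g_H$, and thus also $g_V=(h_k-bg_H)/t$.
The converse follows from $h_k=tg_V+bg_H$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $(m,\ell,d,n)=(3,12,19,22)$.
The shape operator $S_\alpha$ of $B$ for the normal $P_\alpha x$ is the tangential part of $-P_\alpha$, so its norm is at most one.
By the Gauss equation, $\operatorname{Ric}_B=18I-\sum_{\alpha=0}^3S_\alpha^2\geq14I$.
Lichnerowicz's theorem \cite{Lichnerowicz} states that $\operatorname{Ric}\geq\rho>0$ on a closed connected $d$-manifold forces the first eigenvalue to be at least $\frac{d\rho}{d-1}$.
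Hence $\nu\geq14$.
For $k\geq2$,
$$
\lambda=k(k+2)\geq8>\max\Bigl\{\frac{22}4,\ \frac34+\frac{57}{14}\Bigr\},
$$
so Propositions \ref{prop:cli} and \ref{prop:first} apply, and the first eigenvalue is $\frac{66}{k(k+2)}$.
The map $\mathcal G_k$ has $48+(k+1)^2$ coordinates.
The common level sets of $\pi_0,\ldots,\pi_3$ are the fibers of $\pi$, and the description of the isometry group does not involve $k$.
\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AAR}
G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, Cambridge, 1999.

\bibitem{BBB}
L. B\'erard-Bergery and J.-P. Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem{BtD}
T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups}, Springer, New York, 1985.

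\bibitem{Calabi}
E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{dCW70}
M. P. do Carmo and N. R. Wallach, \emph{Representations of compact groups and minimal immersions into spheres}, J. Differential Geom. \textbf{4} (1970), 91--104.

\bibitem{dCW71}
M. P. do Carmo and N. R. Wallach, \emph{Minimal immersions of spheres into spheres}, Ann. of Math. (2) \textbf{93} (1971), 43--62.

\bibitem{FKM}
D. Ferus, H. Karcher and H.-F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem{HsiangLawson}
W.-Y. Hsiang and H. B. Lawson, Jr., \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{Lichnerowicz}
A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.

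\bibitem{LWX}
Y. L\"u, P. Wang and Z. Xie, \emph{Classification of minimal immersions of conformally flat $3$-tori and $4$-tori into spheres by the first eigenfunctions}, Math. Ann. \textbf{390} (2024), 2235--2280.

\bibitem{Takahashi}
T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem{Zhang}
Y. Zhang, \emph{Common-Source Assembly for Spherical Minimal Immersions}, arXiv:2611.00984.

\end{thebibliography}
\endgroup
\end{document}
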